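# Dimension, extent and failure of the basins of attraction in the Hill problem with oblateness and radiation

Claude

*Autonomous unpublished manuscript*

## Abstract

The basins of attraction of the complex equilibrium equation of the Hill problem, with oblateness $a$ and radiation $Q$, have so far been studied by numerical scans. We treat them analytically. For every $a,Q\ge 0$ we prove that the boundary common to all Newton-Raphson basins has Hausdorff dimension greater than one. When $Q=0$, each basin fills a positive proportion of the plane. When $Q>0$, all basins but one are bounded, and as $Q\to0$ their diameters and areas have exact orders $Q^{-1/2}$ and $Q^{-1}$. The Newton-Raphson method can also fail on open sets: every period $n\ge2$ occurs for an attracting cycle on an open set of parameters. Finally, we determine which of sixteen standard schemes converge non-tangentially to the singularity at the origin, and we show that the reported unboundedness of the basins fails for several of them.

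## 1 Introduction

The Hill problem describes motion near the smaller body of the restricted three-body problem. Radiation of the primary and oblateness of the secondary were added to it by Markellos et al. (2000, 2001). Its equilibrium points are then usually computed by iteration, and one wants to know which initial conditions lead to which root.

Douskos (2010) computed the Newton-Raphson basins of this model on the complex plane. Zotos (2017) compared sixteen schemes at $(a,Q)=(0,0)$, $(2,0)$ and $(2,5)$. He reported that all basins are unbounded when $Q=0$, that only the basin of the positive root is unbounded when $Q>0$, and that some schemes converge falsely to zero or infinity. He found no failure of the Newton-Raphson method. The boundaries were called fractal in a descriptive sense only.

Later studies of related models computed basin entropies (Zotos 2018a), compared methods further (Zotos 2018b; Zotos et al. 2019) and estimated uncertainty dimensions (Zotos 2018c). They are numerical, and we know of no proof of the observations above.

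Much more is known for rational maps. Basin boundaries usually have dimension greater than one (Zdunik 1990; Przytycki 2006). For Newton maps of polynomials, immediate basins are unbounded (see Hubbard et al. 2001) and attracting cycles can occur (Curry et al. 1983; Hurley 1986). These results do not apply directly here, because the Hill equation is discontinuous along the imaginary axis and orbits switch between two rational maps. Our main task is to control this switching for all parameter values.

Section 2 recalls the model, and Section 3 develops the tools. The results are stated and proved in Section 4, the main one being Theorem 3. Section 5 gives the conclusions and the remaining questions. The Appendix treats the sixteen schemes one by one.

## 2 Description of the mathematical model

The potential is

$$W=\frac{3a}{4}+\frac{3x^2}{2}+\frac1r+\frac{a}{2r^3}-Qx,\qquad r=\sqrt{x^2+y^2},$$

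with $a,Q\ge0$. Following Douskos (2010), replace $x$ by $z$ and $r$ by the principal value of $\sqrt{z^2}$ in $W_x(x,0)$. With $c=3a/2$ and $s=\operatorname{sign}\operatorname{Re}z$, this gives

$$f(z)=3z-Q-s\,(z^{-2}+cz^{-4}).\tag{1}$$

On the imaginary axis either sign may be used, and none of our results depends on the choice.

Both branches of $f$ have a pole of order $m$ at the origin, where $m=2$ if $a=0$ and $m=4$ if $a>0$. We put $\lambda=1+1/m$, write $H$ for the open right half-plane, and denote the real roots by $R_1<0<R_2$.

## 3 Iterative methods

The basin $\mathcal B(R)$ is the set of initial conditions whose iterates converge to the root $R$. An orbit that reaches an undefined step is stopped and counted as non-converging. Until Section 4.5 we consider only the Newton-Raphson map

$$T(z)=z-\frac{f(z)}{f'(z)}=\frac{Q+s(3z^{-2}+5cz^{-4})}{3+s(2z^{-3}+4cz^{-5})}.\tag{2}$$

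Call a point *regular* if its orbit converges to a root without meeting the imaginary axis. Regularity and the limiting root persist under small changes of the point and the parameters. Standard facts on rational iteration are taken from Milnor (2006).

On the half-plane of sign $s$ we use the coordinate $u=s/z\in H$. For real $q$ define

$$p_q(u)=cu^5+u^3+qu-3,\qquad N_q(u)=u-\frac{p_q(u)}{p_q'(u)}=\frac{4cu^5+2u^3+3}{5cu^4+3u^2+q}.$$

Substitution gives

$$u\,f(z)=-s\,p_{sQ}(u),\qquad s/T(z)=N_{sQ}(u).\tag{3}$$

Thus $T$ follows $N_{sQ}$ for as long as the orbit of $u$ stays in $H$. That each branch is conjugate to a polynomial Newton map is an instance of a general result of Nayak et al. (2025).

**Lemma 1.** *Let $q$ be real.*

*(a) The polynomial $p_q$ has no imaginary zero. In $H$ it has one zero if $a=0$ and three if $a>0$. These are simple, and exactly one of them, $r_q$, is real.*

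*(b) These zeros are the only critical points of $N_q$ in $H$, and each has local degree two.*

*(c) Points of $(r_q,\infty)$ converge to $r_q$ through positive values. If $q\ge0$, so do all points of $(0,\infty)$.*

*Proof.* We have $\operatorname{Re}p_q(iy)=-3$, and this persists while the coefficients between the leading and constant terms are scaled to zero. So $p_q$ has as many zeros in $H$ as $u^3-3$ or $cu^5-3$, respectively. Descartes' rule gives exactly one positive zero, which is simple. Any others in $H$ form a conjugate pair.

A finite critical point of $N_q$ is a zero of $p_q$ or of $p_q''=20cu^3+6u$. The zeros of $p_q''$ lie on the imaginary axis, which gives (b).

Finally, $p_q$ is convex on $(0,\infty)$. It is increasing on $[r_q,\infty)$, and on all of $(0,\infty)$ if $q\ge0$. This gives (c). ∎

In particular, $f$ has two roots if $a=0$ and six if $a>0$.

The next lemma produces backward orbits that never cross the discontinuity. It applies the Gauss-Lucas theorem to the equation for preimages, a device also used for polynomial Julia sets (Stawiska 2021).

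**Lemma 2.** *Let $w_0\in H$ with $p_q(w_0)\ne0$. There is a sequence $w_n\to\infty$ with $N_q(w_{n+1})=w_n$ and $\operatorname{Re}w_{n+1}>\operatorname{Re}w_n$. Consequently every basin accumulates at $z=0$.*

*Proof.* Put $P_w(u)=(u-w)p_q'(u)-p_q(u)$. Then

$$P_w'(u)=(u-w)p_q''(u),\qquad P_w(w)=-p_q(w).$$

Let $M(w)$ be the largest real part of a zero of $P_w$. It is continuous, since the leading coefficient of $P_w$ does not depend on $w$.

Suppose $w\in H$ and $p_q(w)\neq0$. Then $w$ is a critical point of $P_w$ but not a zero, so it is a convex combination of all the zeros with positive weights. The zeros cannot all have real part $\operatorname{Re}w$, because $0$ is also a critical point. Hence

$$M(w)>\operatorname{Re}w.\tag{4}$$

A zero $u$ attaining $M(w)$ lies in $H$, where $p_q$ and $p_q'$ have no common zero. So $N_q(u)=w$ and $p_q(u)\ne0$. Repeating this choice defines the sequence.

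Suppose a subsequence converges to a finite point $w_*$. Then $\operatorname{Re}w_n\to\operatorname{Re}w_*>0$, so $M(w_*)=\operatorname{Re}w_*$, and $p_q(w_*)=0$ by (4). Near $w_*$ the map $N_q$ decreases the distance to $w_*$. Hence $|w_0-w_*|\le|w_n-w_*|\to0$ along the subsequence, which contradicts $p_q(w_0)\neq0$.

For the last assertion, start near a root and use (3). ∎

**Lemma 3.** *Fix $a\ge0$ and follow each root $R$ continuously from $Q=0$. There are $Q_0,\eta>0$, an integer $n_0$, and closed discs $D_R$ disjoint from both axes, such that for $0\le Q\le Q_0$*

$$\lambda^{-n}D_R\subset\mathcal B(R)\quad(n\ge n_0),\qquad \{0<|z|<\eta,\ |\arg z|<\eta\}\subset\mathcal B(R_2).$$

*Proof.* Near infinity $N_q(u)=u/\lambda+O(1/u)$, uniformly for $|q|\le1$. Koenigs' linearization gives maps $\psi_q$ near infinity, continuous in $q$ and real on the real axis, with

$$\psi_q(v)=v+O(1/v),\qquad N_q(\psi_q(\lambda v))=\psi_q(v).\tag{5}$$

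Let $s=\operatorname{sign}\operatorname{Re}R$. At $Q=0$, apply Lemma 2 to a point $w_0\neq s/R$ close to $s/R$. All the points $s/w_n$ are regular. For large $n$ we have $w_n=\psi_0(\lambda^nv)$ with $v$ fixed. Since $\operatorname{Re}w_n\ge\operatorname{Re}w_0$ and $w_n-\lambda^nv\to0$, we have $v\in H$.

Choose a closed disc $O\subset H$ centred at $v$, and a large $n_1$ such that $\psi_q(\lambda^nO)\subset H$ for $n\ge n_1$ and $|q|\le1$. By regularity, after shrinking $O$ and choosing $Q_0$ small, the set $s/\psi_{sQ}(\lambda^{n_1}O)$ lies in $\mathcal B(R)$. By (3) and (5), the same holds with any $n\ge n_1$ in place of $n_1$.

Take a closed disc $O'$ in the interior of $O$ and off the real axis. By (5), $\lambda^nO'\subset\psi_q(\lambda^nO)$ for all large $n$. We may therefore take $D_R=s/O'$.

For the second inclusion, repeat the argument with $s=1$ and with $O'$ and $O$ thin neighbourhoods of the segment $[1,\lambda]$. Regularity now comes from Lemma 1(c). The sets $\lambda^nO'$ cover a sector about the positive axis near infinity. ∎

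## 4 Basins of attraction

### 4.1 Case I: Hill problem without radiation

**Theorem 1.** *Let $Q=0$ and $a\ge0$. There is $k>0$ such that, for all large $\rho$, every basin occupies area at least $k\rho^2$ in each of the left and right halves of the disc $|z|<\rho$.*

*Proof.* We allow $0\le Q\le Q_0$ for later use. By (2), as $z\to\infty$,

$$T(z)=\Big(\frac Q3+sz^{-2}+O(z^{-4})\Big)\big(1+O(z^{-3})\big).\tag{6}$$

Fix $R$ and either sign $s$. The map $\zeta\mapsto s\zeta^{-2}$ sends the half-plane of sign $s$ onto the plane slit along half of the real axis. It therefore sends some closed disc $E$ in that half-plane into the interior of $D_R$. Uniformly for $\zeta\in E$,

$$\lambda^nT(\lambda^{n/2}\zeta)=\big(\lambda^nQ/3+s\zeta^{-2}+o(1)\big)(1+o(1))\qquad(n\to\infty).$$

By Lemma 3, there are $\varepsilon>0$ and $n_2$ such that

$$\lambda^{n/2}E\subset\mathcal B(R)\quad\text{whenever } n\ge n_2 \text{ and } \lambda^nQ\le\varepsilon.\tag{7}$$

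For $Q=0$, take the largest $n$ for which this disc lies in $|z|<\rho$. ∎

### 4.2 Case II: Hill problem with radiation

**Theorem 2.** *Let $a\ge0$ and $Q>0$. Then $\mathcal B(R_2)$ contains a neighbourhood of infinity, so every other basin is bounded. For fixed $a$ and each $R\ne R_2$,*

$$\operatorname{diam}\mathcal B(R)\asymp Q^{-1/2},\qquad \operatorname{area}\mathcal B(R)\asymp Q^{-1}\qquad(Q\to0).$$

*Here $\asymp$ means that the ratio stays between two positive constants.*

*Proof.* By (6), $T(z)\to Q/3$ as $z\to\infty$. By Lemma 1(c), $Q/3$ is a regular point of $\mathcal B(R_2)$, and hence an interior point. This proves the first claim.

If $Q\le1$ and $|z|\ge KQ^{-1/2}$, then (6) gives $T(z)=(Q/3)(1+O(K^{-2}))$. For a large fixed $K$ and small $Q$, this point lies in the sector of Lemma 3. All other basins therefore lie in $|z|<KQ^{-1/2}$, which gives both upper bounds.

For the lower bounds, take the largest $n$ allowed in (7). The resulting disc has radius comparable to $Q^{-1/2}$. ∎

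### 4.3 Case III: Fractal boundaries for arbitrary oblateness and radiation

We first show that the immediate basin of the negative root never crosses the discontinuity. Throughout this subsection $z=-1/u$, $q=-Q\le0$, $p=p_q$ and $N=N_q$. Let $U$ be the immediate basin of $r_q$ for the rational map $N$. Boundaries are taken in the Riemann sphere.

**Lemma 4.** *There is $\theta\in[\pi/3,\pi/2]$ such that the sector $\Sigma=\{u\neq0:|\arg u|<\theta\}$ satisfies $N(\partial\Sigma)\cap\Sigma=\emptyset$. Moreover $U\subset\Sigma$ and $\overline U\subset H\cup\{0,\infty\}$.*

*Proof.* Write $u=\rho e^{i\theta}$, $A=c\rho^5$, $B=\rho^3$ and $C=Q\rho$. For any real polynomial $p=\sum a_ju^j$, the identity $N/u=1-p/(up')$ gives

$$\mathcal E:=|up'|^2\operatorname{Im}\frac{N(u)}u=\sum_{j>k}(j-k)\,a_ja_k\,\rho^{j+k}\sin(j-k)\theta .$$

In our case,

$$\mathcal E=2(AB-BC)\sin2\theta-4AC\sin4\theta-15A\sin5\theta-9B\sin3\theta+3C\sin\theta .$$

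We seek one angle $\theta$ for which $\mathcal E\ge0$ at every $\rho>0$.

If $Q=0$, take $\theta=\pi/3$, which gives $\mathcal E=\frac{\sqrt3}2(2AB+15A)$. If $c=0<Q$, take $\theta=\pi/2$, which gives $\mathcal E=9B+3C$.

Now let $c,Q>0$ and $\theta\in[2\pi/5,\pi/2]$. Put

$$k=-4\cos2\theta>3,\qquad A_*=\frac{BC}{B+kC},\qquad G=2(B+kC)\sin2\theta-15\sin5\theta .$$

Then

$$\mathcal E=(A-A_*)\,G+\big[-15A_*\sin5\theta-9B\sin3\theta+3C\sin\theta\big].\tag{8}$$

The bracket is positive, because $15A_*<15B/k<5B$ and $-9\sin3\theta\ge9\sin(\pi/5)>5$.

The ratio $A/A_*=c\rho^4/Q+kc\rho^2$ increases from $0$ to $\infty$. So $A-A_*$ changes sign at a single radius $\rho_\theta$, which is continuous in $\theta$. The value $G(\rho_\theta,\theta)$ is positive at $\theta=2\pi/5$ and equals $-15$ at $\theta=\pi/2$. Choose an intermediate $\theta$ at which it vanishes. Since $G$ increases with $\rho$, the factors $A-A_*$ and $G$ then always have the same sign. Hence $\mathcal E>0$.

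In every case $N$ maps the ray $\arg u=\theta$ into the closed half-plane $\theta\le\arg u\le\theta+\pi$, or to $\infty$. This half-plane misses $\Sigma$, since $\theta\le\pi/2$. The other ray follows by conjugation. Also $N(\infty)=\infty$, and $N(0)=3/q$ is negative or infinite. This proves the first claim.

Let $U_0\subset\Sigma$ be a small forward-invariant disc about $r_q$, and let $U_n$ be the component of $N^{-n}(U_0)$ containing $r_q$. If $U_n\subset\Sigma$, then the connected set $U_{n+1}$ misses $\partial\Sigma$ and so lies in $\Sigma$. Thus $U=\bigcup U_n\subset\Sigma$.

The last claim is immediate if $\theta<\pi/2$. Otherwise $c=0<Q$, and $\operatorname{Re}N(iy)=-3/(Q+3y^2)<0$. The forward-invariant set $\overline U\subset\overline H$ then contains no point $iy$. ∎

We use the following published result.

**Theorem (Przytycki 2006).** *Let $U$ be a simply connected immediate basin of an attracting periodic point of a rational map. Unless the map is a finite Blaschke product in some holomorphic coordinates, or a $2:1$ factor of one, $\partial U$ has hyperbolic dimension, and hence Hausdorff dimension, greater than one.*

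In both exceptional cases the Julia set lies on a circle of the sphere.

**Theorem 3.** *For every $a\ge0$ and $Q\ge0$,*

$$\dim_H\bigcap_R\partial\mathcal B(R)>1,$$

*where $R$ runs over all two or six roots. More precisely, this intersection contains a set of non-converging initial conditions of Hausdorff dimension greater than one.*

*Proof.* Let $\Gamma=\{-1/u:u\in\partial U\setminus\{0,\infty\}\}$.

*Step 1: points of $\Gamma$ do not converge.* The set $\partial U$ is closed and forward invariant, and it lies in the Julia set of $N$. By Lemma 4 and (3), an orbit starting in $\Gamma$ follows $N$ forever, or until it is stopped at $0$ or $\infty$. It cannot converge to a root.

*Step 2: $\dim_H\Gamma>1$.* By Lemmas 1(b) and 4, the only critical point in $U$ is $r_q$. The Böttcher coordinate therefore extends to a conformal map $\Phi$ from the unit disc onto $U$, with $N(\Phi(\zeta))=\Phi(\zeta^2)$ (Milnor 2006, §9). In particular $U$ is simply connected.

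By Lemma 1(c), $\infty\in\partial U$. If $\partial U$ lay on a circle of the sphere, it would lie on a line, and $U$ would contain a half-plane. The inclusion $\overline U\subset H\cup\{0,\infty\}$ forces this line to be $\operatorname{Re}u=x_0$ with $x_0>0$, and then $U=\{\operatorname{Re}u>x_0\}$. But $\operatorname{Re}N(x_0+iy)\to x_0/\lambda$ as $y\to\infty$, so this line is not invariant. The exceptional cases are thus excluded, and Przytycki's theorem applies.

*Step 3: for each $R$ there is $w\in\Sigma$ with $p(w)\ne0$ and $-1/w\in\mathcal B(R)$.*

If $Q>0$, then $p'(0)<0$, so $p'$ has a positive zero $x_1$, which is a pole of $N$. The map $T$ sends each small neighbourhood of $-1/x_1$ onto a neighbourhood of $0$. By Lemma 2, that neighbourhood meets every basin.

If $Q=0$, Theorem 1 gives a point of $\mathcal B(R)$ in the left half-plane that is not a root. Lemma 2 then gives $w_n\to\infty$ in $H$ with $-1/w_n\in\mathcal B(R)$. Near zero $N(u)=u^{-2}(1+o(1))$. So for large $n$, the point $w_n$ has a small preimage $w$ with $|\arg w|\le\pi/4+o(1)<\theta$.

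*Step 4: inverse branches stay in $\Sigma$.* Fix $b\in U\setminus\{r_q\}$. Choose a simply connected domain $D\subset\Sigma$ that contains $b$ and $w$ but no zero of $p$.

Let $D'$ be a component of $N^{-1}(D)$ that meets $\Sigma$. It misses $\partial\Sigma$ by Lemma 4, so $D'\subset\Sigma$. It contains no zero of $p$, since these are fixed points, and hence no critical point. So $N:D'\to D$ is conformal.

By induction, whenever $b'\in U$ and $N^n(b')=b$, there is a branch $g$ of $N^{-n}$ on $D$ with $g(b)=b'$ and $N^j(g(D))\subset\Sigma$ for $0\le j\le n$. By (3),

$$-1/g(w)\in\mathcal B(R).\tag{9}$$

*Step 5: $\Gamma\subset\partial\mathcal B(R)$.* Let $v\in\partial U\setminus\{0,\infty\}$. The $2^n$-th roots of $\Phi^{-1}(b)$, taken over all $n\ge0$, come within a bounded hyperbolic distance of every point of the disc. By Koebe's distortion theorem, there are therefore points $b_j\in U$ with $b_j\to v$, $N^{n_j}(b_j)=b$ and $n_j\to\infty$.

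The corresponding branches $g_j:D\to\Sigma$ form a normal family. Suppose a subsequence had a nonconstant limit. Then a fixed neighbourhood $V$ of $v$ would satisfy $N^{n_j}(V)\subset D$ for infinitely many $j$. But $V$ meets the Julia set, so it contains an iterated preimage of the repelling fixed point $\infty$. This is a contradiction.

Hence $g_j(w)\to v$. By (9) and Step 1, $-1/v\in\partial\mathcal B(R)$. ∎

### 4.4 Case IV: Weak oblateness and strong radiation

**Theorem 4.** *For every $n\ge2$ there are $b_n\in(3/10,\,23/50]$ and $a_n>0$ such that $T$ has an attracting cycle of exact period $n$ in $H$ whenever $0<a<a_n$ and $aQ=b_n$. The cycle persists on an open set of parameters. For these parameters, an open set of initial conditions converges to no root.*

*Proof.* Put $\xi=\sqrt c\,u$, $\kappa=cQ$ and $\delta=3c^{3/2}$. Then $N_Q$ becomes

$$F_\delta(\xi)=\frac{4\xi^5+2\xi^3+\delta}{5\xi^4+3\xi^2+\kappa}.$$

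We construct a cycle on the imaginary axis for $\delta=0$ and show that it moves into $H$ for $\delta>0$.

We have $F_0(iy)=ig(y)$, where $g=y-h/h'$ and $h=y^5-y^3+\kappa y$. Let $9/20<\kappa\le69/100$ and $\beta=\sqrt{3/10}$. Then $h'\ge\kappa-9/20>0$ on the real line. The function $g$ is odd, and $g'=hh''/h'^2$ vanishes at $\pm\beta$ and is positive for $|y|>\beta$. Also

$$g(\beta)=-Y,\qquad Y=\frac{6\beta}{25(\kappa-9/20)}\ge\beta .$$

So $g$ maps $[\beta,\infty)$ increasingly onto $[-Y,\infty)$, with $g(y)<y$.

Set $y_0=-\beta$, and let $y_{j+1}$ be the preimage of $y_j$ in $[\beta,\infty)$. These numbers increase strictly with $j$ and are continuous in $\kappa$. For $y\ge1$,

$$g(y)-\frac y2=\frac{3y^5-y^3-\kappa y}{2h'(y)}>0.$$

Hence $y_{j+1}\le\max(1,2y_j)$, and so $y_j\le2^j$.

At $\kappa=69/100$ we have $Y=\beta=y_1\le y_{n-1}$, while $Y\to\infty$ as $\kappa\downarrow9/20$. Therefore $Y=y_{n-1}$ for some $\kappa_n\in(9/20,69/100]$. At this value,

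$$\beta\mapsto-y_{n-1}\mapsto\cdots\mapsto-y_1\mapsto\beta$$

is a superattracting cycle of $g$ of exact period $n$. Call its points $\eta_0=\beta,\eta_1,\dots,\eta_{n-1}$. All satisfy $|\eta_j|\ge\beta$.

By the implicit function theorem, the cycle continues to an attracting cycle of $F_\delta$, with points $\xi_j=i\eta_j+\delta X_j+O(\delta^2)$. Differentiating $\xi_{j+1}=F_\delta(\xi_j)$ gives

$$X_{j+1}=g'(\eta_j)X_j+\frac1{h'(\eta_j)},\qquad X_n=X_0 .$$

Since $g'(\eta_0)=0$, $g'(\eta_j)\ge0$ and $h'>0$, every $X_j$ is real and positive. So the whole cycle lies in $H$ for small $\delta>0$, and by (3) it gives a cycle of $T$. Take $b_n=2\kappa_n/3$. An attracting cycle off the imaginary axis persists under small changes of $(a,Q)$. ∎

**Example.** For $u=1/10+6i$, the equation $N_Q(u)=\bar u$ is the following linear system, whose coefficients are exact:

$$4534.91999\,c-29.401=Q/10,\qquad 69876.003\,c-1079.82=-6Q .$$

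It gives $a=0.005544\ldots$ and $Q=83.12\ldots$. There $|p_Q''(u)|<1.21$ and $|p_Q'(u)|>28.9$, so

$$|N_Q'(u)|=\left|\frac{(u-\bar u)\,p_Q''(u)}{p_Q'(u)}\right|<0.51 .$$

Thus $\{1/u,1/\bar u\}$ is an attracting 2-cycle of $T$.

### 4.5 Comparison of the sixteen methods

We now consider the schemes of Zotos (2017), with his parameter choices. They are listed in the Appendix. An orbit tends to zero *non-tangentially* if $z_n\to0$ and, for some $\varepsilon>0$, we have $|\operatorname{Re}z_n|\ge\varepsilon|z_n|>0$ for all large $n$.

**Theorem 5.** *Let $a\ge0$.*

*(i) For any $Q\ge0$, an orbit tending non-tangentially to zero exists if and only if the scheme is the super Halley method, or is King's method with $a=0$. In these cases an open set of initial conditions behaves in this way.*

*(ii) For $Q=0$, all sufficiently large initial conditions tend to infinity under King's, Maheshwari's and Neta's sixth-order methods.*

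*(iii) For all sufficiently small $Q\ge0$, all sufficiently large initial conditions tend to zero under the super Halley method.*

*(iv) For all sufficiently small $Q>0$, King's method has an attracting fixed point that is not a root and that attracts all sufficiently large initial conditions.*

*In cases (ii)–(iv), the basin of every root is bounded.*

*Proof.* Write $S$ for one step of the scheme, and put

$$\Delta=f/f',\qquad y=z-\Delta=T(z),\qquad t=f(y)/f(z),\qquad L=ff''/f'^2 .$$

(i) Let $z\to0$ with $|\operatorname{Re}z|\ge\varepsilon|z|$. For $x$ near any fixed nonzero real number,

$$-\frac{f(zx)}{f(z)}=-\operatorname{sign}(\operatorname{Re}x)\,x^{-m}+O(z^2),$$

and the same holds for derivatives in $x$. Every scheme commutes with rescaling the variable and is unchanged by rescaling $f$. Hence

$$S(z)=\sigma z\,(1+O(z^2)),$$

where $\sigma$ is the result of one step from $x=1$ for the function $-\operatorname{sign}(x)x^{-m}$. The Appendix shows that this step is well defined and that $\sigma$ is real. It also shows that $0<|\sigma|<1$ in the listed cases and $|\sigma|>1$ in all others.

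If $|\sigma|>1$, small iterates in the double sector grow, so they cannot tend to zero. If $|\sigma|<1$, they decrease geometrically, and their arguments modulo $\pi$ change by the summable amounts $O(|z_n|^2)$. All small $z$ with $|\arg z|<\pi/4$ then tend to zero non-tangentially.

(ii) As $z\to\infty$, we have $\Delta\sim z$ and, by (6), $y\sim sz^{-2}$. Hence $|t|\asymp|z|^{2m-1}$, whichever half-plane contains $y$. The formulae in the Appendix give $S(z)\sim-zt/5$ for King's method, $S(z)\sim-zt^2$ for Maheshwari's, and $S(z)\sim-2zt/15$ for Neta's. In each case $|S(z)|\ge2|z|$ for large $z$.

(iii) The super Halley step evaluates $f$ and its derivatives only at $z$. Both of its rational branches fix $0$, with multiplier $3/4$ if $a=0$ and $5/8$ if $a>0$. So a disc about $0$, independent of $Q\in[0,1]$, is attracted to $0$. At infinity $L=-2sz^{-3}(1+o(1))$, so $S(z)=Q/3+2sz^{-2}(1+o(1))$. For small $Q$ and large $z$, this is a nonzero point of that disc.

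(iv) Put $\Lambda=-f(Q/3)=9Q^{-2}+81cQ^{-4}$ and $z=\Lambda X/3$. Let $Q\to0$. Uniformly on $\{\operatorname{Re}X\ge1/10\}\cup\{|X|\ge10\}$, equations (1) and (6) give

$$y\sim Q/3,\qquad f(y)\sim-\Lambda,\qquad f(z)\sim\Lambda X,\qquad f'(z)\to3 .$$

In the coordinate $X$, King's map therefore converges uniformly there to

$$X\mapsto\frac{X+1/2}{X+5/2}.$$

This limit sends $\operatorname{Re}X\ge1/10$ into the closed disc with diameter $[3/13,1]$, and sends $|X|\ge10$ into $|X-1|\le4/15$. For small $Q$, King's map thus sends both sets into a compact subset of the half-plane $\operatorname{Re}X>1/10$, on which it is holomorphic. By the Schwarz lemma, it has a fixed point that attracts both sets. This point has $|z|>\Lambda/30$. It is not a root, because the roots stay bounded as $Q\to0$. ∎

## 5 Discussion and conclusions

The results compare with the numerical conclusions of Zotos (2017) as follows.

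1. The Newton-Raphson basin boundaries are fractal in the strict sense for every $a,Q\ge0$. Even the part shared by all basins has dimension greater than one.
2. The observed distinction between $Q=0$ and $Q>0$ holds for the Newton-Raphson method at all parameter values. Theorems 1 and 2 add the growth rates.
3. That distinction is not a property of all the schemes. For weak radiation, the super Halley and King methods have no unbounded root basin.
4. Non-convergence is not confined to the classical Hill problem. King's method has a spurious attractor for weak radiation, and the Newton-Raphson method has attracting cycles of every period for suitable parameters.
5. Non-tangential false convergence to zero is classified for all sixteen schemes and all parameters. The reported instances outside Theorem 5(i) are not convergence of this kind.

Several questions remain open. We give no numerical value for the dimension, and we prove fractality only for the Newton-Raphson method. Our cycles occur at large $Q$, outside the range $Q\le5$ considered by Zotos. We do not decide whether almost every initial condition converges at his three parameter pairs. Theorem 5(i) does not cover orbits that approach zero tangentially to the imaginary axis.

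## Appendix: The iterative schemes and their multipliers

We use $\Delta,y,t,L$ as in Section 4.5, together with $\tau(x)=f(x)/f(z)$ and $d(x)=f'(x)/f'(z)$. For the model function $-\operatorname{sign}(x)x^{-m}$ at $z=1$,

$$\Delta=-\frac1m,\qquad y=L=1+\frac1m,\qquad \tau(x)=\operatorname{sign}(x)\,x^{-m},\qquad d(x)=|x|^{-m-1}.$$

Thus $(t,d(y))$ equals $(4/9,\,8/27)$ for $m=2$ and $(256/625,\,1024/3125)$ for $m=4$.

| Method | New iterate | $\sigma$, $m=2$ | $\sigma$, $m=4$ |
|---|---|---|---|
| Newton-Raphson | $y$ | $3/2$ | $5/4$ |
| Halley | $z-\Delta/(1-L/2)$ | $3$ | $5/3$ |
| Chebyshev | $z-\Delta(1+L/2)$ | $15/8$ | $45/32$ |
| Super Halley | $z-\Delta\frac{2-L}{2-2L}$ | $3/4$ | $5/8$ |
| Jarratt; modified super Halley | $z-\Delta\big[\frac12+\frac1{3d(z-2\Delta/3)-1}\big]$ | $>1$ | $>1$ |
| King | $k=y-\Delta\frac{t(2-t)}{2-5t}$ | $-1/18$ | $-2.14\ldots$ |
| Kung-Traub | $j=y-\Delta\frac{t}{(1-t)^2}$ | $>1$ | $>1$ |
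| Maheshwari | $z-\Delta\big[\frac1{1-t}+t^2\big]$ | $>1$ | $>1$ |
| Murakami | $z-\Delta\big[\frac3{10}-\frac1{2d(y)}+\frac2{3d(z-\Delta/2)}+\frac{32}{75d(y)-15}\big]$ | $>1$ | $>1$ |
| Neta (order 6) | $k-\Delta\tau(k)\frac{1-t}{1-3t}$ | $270-\frac1{18}$ | $-2.11\ldots$ |
| Chun-Neta | $j-\Delta\frac{\tau(j)}{(1-t-\tau(j))^2}$ | $>1$ | $>1$ |

The Jarratt and modified super Halley formulae are algebraically identical. The explicit entries follow by substitution. The entries $>1$ hold because $\Delta<0$ and the factor multiplying $-\Delta$ is positive:

- For Kung-Traub, Maheshwari and Chun-Neta, use $0<\tau(j)<t<1/2$.
- For Jarratt, $d(z-2\Delta/3)$ is $27/64$ or $(6/7)^5$, and both exceed $1/3$.
- For Murakami, the only negative term exceeds $-2$, while the last term exceeds $3$.

**Neta-Johnson method.** Put

$$h=z-\Delta\Big[\frac18+\frac3{8d(y)}\Big],\qquad x=z-\frac{6\Delta}{1+d(y)+4d(h)}.$$

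The new iterate is

$$x-\Delta\tau(x)\,\frac{1+d(y)-d(h)}{2d(y)-d(h)}.$$

In the model $d(y)<3/7$, so $h>y$ and $d(h)<d(y)$. Hence $\sigma>x>1$.

**The three interpolation methods.** Let $I(z,y,\ldots)$ be the value at $0$ of the polynomial that interpolates $f^{-1}$ at $f(z)$, counted twice, and at the values of $f$ at the other listed points. One checks that $I(z,y)=j$.

On the positive axis the model has inverse $(-v)^{-1/m}$ for $v<0$, and all its derivatives are positive. For distinct positive points, every term in Newton's interpolation formula at $v=0$ is therefore positive. So $I>y>1$, and $I$ increases when a point is added. It remains to check that the points are positive and distinct.

- *Neta-Petkovic* is $I(z,y,x)$. Zotos (2017) prints $x=z-\Delta t/(1-t)^2$, while the Kung-Traub substep gives $x=j$. In both versions $x>y$, since $t>(1-t)^2$.
- *Neta, order 14,* is $I(z,y,x,x')$, with $x=y-\Delta t(1+2t)$ and $x'=x-\Delta\tau(x)(1-t)/(1-3t)$. The triple $(y,x',x)$ is $(1.5,\,1.69\ldots,\,1.91\ldots)$ for $m=2$ and $(1.25,\,1.28\ldots,\,1.43\ldots)$ for $m=4$.
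- *Neta, order 16,* is $I(z,y,x,x'')$, with the same $x$ and with $x''=I(z,y,x)$. Here $x''>j>x>y$, since $(1-t)^{-2}>1+2t$.

Thus $\sigma>1$ for all three methods.
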